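# A short proof of Borel summability of the 1/N expansion in the quartic O(N) vector model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferdinand, Gurau, Perez-Sanchez and Vignes-Tourneret proved that the cumulants of the zero-dimensional quartic O(N) model are analytic, and Borel summable in $1/N$, for couplings in a cardioid-like domain. Their proof uses the loop vertex expansion. We give a proof that needs no cluster expansion. One Gronwall inequality shows that the partition function does not vanish, and Cauchy estimates applied to a Riccati equation bound the remainders. The argument recovers both of their main theorems. It also gives Borel summability for every coupling in $\mathbb C\setminus(-\infty,0]$, however large.

## 1. Introduction

### The model

For $g>0$ and $J\in\mathbb R^N$, the partition function is

$$
Z=\int_{\mathbb R^N}\frac{d\phi}{(2\pi)^{N/2}}\exp\Big(-\frac12|\phi|^2-\frac{g}{8N}|\phi|^4+\sqrt N\langle J,\phi\rangle\Big).
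$$

Put $\epsilon=1/N$ and $t=|J|^2/2$. The Hubbard–Stratonovich transformation gives the case $\psi=0$ of

$$
Z(g,\epsilon;t)=\int_{e^{i\psi/2}\mathbb R}\frac{d\sigma}{\sqrt{2\pi\epsilon}}\;e^{-\sigma^2/(2\epsilon)}\,R^{1/(2\epsilon)}\,e^{tR/\epsilon},
\qquad R=\frac1{1-i\sqrt g\,\sigma}.
\tag{1}
$$

As in [1], we use (1) to define $Z$ for complex parameters. Write $\epsilon=|\epsilon|e^{i\theta}$ with $|\theta|<\pi/2$. Let $g$ lie on the Riemann surface of the square root, with argument $\varphi$ and $\sqrt g=|g|^{1/2}e^{i\varphi/2}$. All other powers are principal. Call $\psi$ *admissible* if

$$
|\varphi+\psi|<\pi\qquad\text{and}\qquad|\psi-\theta|<\pi/2,
$$

and put $\gamma=\cos\frac{\varphi+\psi}2>0$.

On an admissible contour, $R$ avoids the negative axis and $\gamma\le|R|^{-1}\le1+|\sqrt g\,\sigma|$. The Gaussian factor therefore makes (1) converge locally uniformly, and $Z$ is holomorphic. The admissible $\psi$ form an interval, so $Z$ does not depend on $\psi$, by Cauchy's theorem.

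The rescaled cumulants are

$$
\mathfrak K^{2k}(g,\epsilon)=\epsilon\,\partial_t^k\log Z(g,\epsilon;t)\big|_{t=0},\qquad k\ge1 .
$$

This agrees with [1], because the $2k$-th derivative of $f(|J|^2/2)$ at $J=0$ is $f^{(k)}(0)$ times the sum over pairings of products of Kronecker deltas.

### Previous results

For $0\le\alpha<1$, let $\mathfrak C_\alpha$ be the set of $(g,\epsilon)$ for which some $\psi$ satisfies

$$
2|g|<(1-\alpha)\,\gamma^2\sqrt{\cos(\psi-\theta)},\qquad
|\varphi+\psi|<(1-\alpha)\pi,\qquad
|\psi-\theta|<(1-\alpha)\frac\pi2 .
$$

Ferdinand, Gurau, Perez-Sanchez and Vignes-Tourneret [1] proved the following for all $k\ge1$.

* **Main Theorem 1 of [1].** The cumulant $\mathfrak K^{2k}$, expressed by its loop vertex series, is holomorphic on $\mathfrak C_0$.
* **Main Theorem 2 of [1].** For small $\alpha>0$, the remainder of order $q$ in its $\epsilon$-expansion is at most $C_{k,\alpha}K_\alpha^q\,q!\,|\epsilon|^q$ on $\mathfrak C_\alpha$, for large $q$. Hence $\mathfrak K^{2k}$ is the Borel sum of its $1/N$ expansion, uniformly over those $g$ for which $(g,\epsilon)\in\mathfrak C_\alpha$ whenever $\operatorname{Re}\epsilon>0$.

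Both theorems require $|g|<1/2$. Their proof, the only one I know, uses Rivasseau's loop vertex expansion [2]. It involves replicas, the forest formula [3], complex Gaussian measures in arbitrarily many variables, and enumerations of ciliated and marked trees.

Earlier results on Borel summability in $1/N$ concern the partition function and moments in two dimensions [4] and the spherical model [5]. For the present model, [6] treats the partition function at real $g>0$ by steepest descent, and [7] treats the expansions in $g$ and in small $N$. The variational loop vertex expansion [8] reaches large coupling for matrix models, with Borel summability in the coupling.

### The result

For admissible $\psi$, put

$$
\Delta=\cos\frac{\varphi+\psi}2-\sqrt{2|g|}\,\Big|\sin\frac\psi2\Big| .
$$

Let $\mathfrak D$ be the set of $(g,\epsilon)$ for which some admissible $\psi$ has $\Delta>0$. This set is open. It is also connected: shrink $|g|$, then move $(\varphi,\theta,\psi)$ linearly to $0$.

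**Theorem.** *Let $k\ge1$.*

**(a)** *$Z(g,\epsilon;0)\neq0$ on $\mathfrak D$. Hence $\mathfrak K^{2k}$ is holomorphic on $\mathfrak D$.*

**(b)** *There are holomorphic functions $\kappa_{k,j}$ on $\mathbb C\setminus(-\infty,-\frac12]$ and a constant $C_k$, depending only on $k$, with the following property. If $\psi$ is admissible and $\Delta>0$, then for all $q\ge0$,*

$$
\Big|\mathfrak K^{2k}(g,\epsilon)-\sum_{j<q}\kappa_{k,j}(g)\,\epsilon^j\Big|\le C_k\,\Delta^{-k}L^q\,q!\,|\epsilon|^q,
\qquad L=\Big(1+\frac{96|g|}{\Delta^2}\Big)^2 .
\tag{2}
$$

**(c)** *If $|\varphi|<\pi$, then $\mathfrak K^{2k}(g,\epsilon)$ is the Borel sum of $\sum_j\kappa_{k,j}(g)\epsilon^j$ on the whole half-plane $\operatorname{Re}\epsilon>0$. This holds uniformly for bounded $|g|$ and $|\varphi|\le\varphi_0<\pi$.*

**The theorem contains those of [1].** On $\mathfrak C_0$ we have $\sqrt{2|g|}<\gamma$, so $\mathfrak C_0\subset\mathfrak D$. On $\mathfrak C_\alpha$ with $\alpha>0$ we have $\sqrt{2|g|}\le(1-\alpha/2)\gamma$ and $\gamma\ge\sin(\pi\alpha/2)\ge\alpha$. Therefore

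$$
\Delta\ge\alpha\gamma/2\ge\alpha^2/2,\qquad |g|/\Delta^2\le2/\alpha^2 .
$$

So (2) is the remainder bound of [1] on all of $\mathfrak C_\alpha$, with $C_{k,\alpha}=2^kC_k\alpha^{-2k}$ and $K_\alpha=(1+192\alpha^{-2})^2$. Convergence of the loop vertex series is not needed for the theorem. We obtain it as a consequence in Section 6.

**What is new.** The main contribution is the proof in Sections 2–5. Parts (a) and (b) use only calculus and elementary complex analysis. Part (c) also uses the Nevanlinna–Sokal criterion, as [1] does. The larger domain, and in particular the absence of any bound on $|g|$ in (c), comes from the same argument. Unlike the loop vertex expansion, the method relies on an ordinary differential equation special to this model.

The tools are classical. Excluding zeros by following a quadratic form along a path is in the spirit of Hille's Green transform [9]. The weighted Cauchy estimate in Lemma 2 is Nagumo's, and is standard for formal solutions of singularly perturbed equations [10]. A general Borel theory of such Riccati equations is developed in [11], but we do not use it.

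## 2. Differential equations in the mass

Fix $(g,\epsilon)$ and an admissible $\psi$. Set

$$
m_*=e^{-i(\varphi+\psi)/2},\qquad
\lambda=\tfrac12gm_*^2=\tfrac12|g|e^{-i\psi},\qquad
h=2\lambda\epsilon,\qquad
a=\frac1{2\epsilon}.
$$

Then $\operatorname{Re}m_*=\gamma$, $\operatorname{Re}h>0$ and $\lambda=ah$. Let $d\mu_h=(2\pi h)^{-1/2}e^{-x^2/(2h)}dx$ on $\mathbb R$. For $\operatorname{Re}m>0$ define

$$
Y(m,t)=\int(m-ix)^{-a}\exp\Big(\frac{t}{\epsilon(m-ix)}\Big)d\mu_h(x),
\qquad K_k(m)=\epsilon\,\partial_t^k\log Y(m,t)\big|_{t=0},
$$

the latter wherever $Y(m,0)\ne0$. The substitution $x=m_*\sqrt g\,\sigma$ in (1) gives $R=m_*/(m_*-ix)$, and so

$$
Z(g,\epsilon;t)=m_*^a\,Y(m_*,m_*t),\qquad \mathfrak K^{2k}(g,\epsilon)=m_*^k\,K_k(m_*).
\tag{3}
$$

We now let $m$ vary. A prime denotes $\partial_m$.

Put $u_b(m)=\int(m-ix)^{-b}d\mu_h$, and abbreviate $u=u_a=Y(m,0)$ and $v=u_{a+1}$. Clearly $u'=-av$. Gaussian integration by parts, $\int xf\,d\mu_h=h\int\partial_xf\,d\mu_h$, gives

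$$
u=\int(m-ix)(m-ix)^{-a-1}d\mu_h=mv-hv' .
$$

Thus

$$
hu'=-\lambda v,\qquad hv'=mv-u .
\tag{4}
$$

Consequently the two-point function $G:=K_1=v/u$ satisfies the Riccati equation

$$
mG+\lambda G^2=1+2\lambda\epsilon\,G' .
\tag{5}
$$

Differentiating under the integral sign gives $-2Y'=Y_t+2\epsilon tY_{tt}$. For $W=\epsilon\log Y$ this reads $-2W'=W_t+2\epsilon tW_{tt}+2tW_t^2$. Applying $\partial_t^k$ at $t=0$, we get

$$
(1+2k\epsilon)K_{k+1}=-2K_k'-2k\sum_{j=0}^{k-1}\binom{k-1}{j}K_{j+1}K_{k-j},\qquad k\ge1 .
\tag{6}
$$

## 3. The partition function does not vanish

Write $\lambda=\ell^2$ and define

$$
D(m)=\operatorname{Re}m-2|\operatorname{Im}\ell|,\qquad r(m)=|\ell|+\tfrac12D(m).
$$

Let $P$ be the half-plane $\{D>0\}$. Note that $D(m_*)=\Delta$.

**Lemma 1.** *Let $a\in\mathbb C$, $\operatorname{Re}h>0$ and $\lambda=ah$. Then $|u|>r|v|$ on $P$.*

*Proof.* The derivation of (4) is valid for all such $a$ and $h$. Fix $m\in P$, and put $c=\operatorname{Re}m$ and $r=r(m)$. Since $|\ell|<r$,

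$$
|r^2-\lambda|\le(r^2-|\ell|^2)+|\ell|\,|\bar\ell-\ell|\le rD(m)+2r|\operatorname{Im}\ell|=cr .
$$

Along the ray $m_s=m+sh$, $s\ge0$, consider

$$
Q(s)=|u(m_s)|^2-r^2|v(m_s)|^2 .
$$

Using (4) and $\operatorname{Re}m_s\ge c$, we find

$$
\begin{aligned}
\frac{dQ}{ds}&=2\operatorname{Re}\big[(r^2-\lambda)\bar uv\big]-2r^2(\operatorname{Re}m_s)|v|^2\\
&\le 2cr|u||v|-2cr^2|v|^2\;\le\; cQ .
\end{aligned}
$$

So $e^{-cs}Q(s)$ is nonincreasing. It remains to show that $Q(s)>0$ for large $s$.

For every $b\in\mathbb C$,

$$
m_s^b\,u_b(m_s)=\int(1-ix/m_s)^{-b}d\mu_h\longrightarrow1\qquad(s\to\infty).
$$

This follows by dominated convergence, because $|1-ix/m_s|$ lies between $\inf_s\operatorname{Re}m_s/|m_s|>0$ and $1+|x|/c$. Hence $u(m_s)\neq0$ for large $s$, and $v(m_s)/u(m_s)\to0$. So $Q(s)>0$ for large $s$, and therefore $Q(0)>0$. ∎

If $\Delta>0$, then $m_*\in P$, so $Z(g,\epsilon;0)=m_*^au(m_*)\ne0$. **This proves (a).**

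## 4. Remainders of the two-point function

From now on assume $\Delta>0$.

### The leading term

Lemma 1 gives $|G|<1/r$ on $P$, and this bound does not involve $\epsilon$. Let $\epsilon\to0$ along its ray, with $\lambda$ and $m$ fixed. By Cauchy's estimate, $G'(m)$ stays bounded. By (5), any limit point of $G(m)$ is then a root of $mX+\lambda X^2=1$ of modulus at most $1/r$. The product of the two roots has modulus $|\ell|^{-2}>r^{-2}$, so the other root has strictly larger modulus.

The roots are $2m^{-1}\big(1\pm\sqrt{1+4\lambda/m^2}\big)^{-1}$. Their moduli differ, so $1+4\lambda/m^2\notin(-\infty,0]$ on $P$. The smaller root is thus the holomorphic function

$$
G_0(m)=\frac{2}{m\big(1+\sqrt{1+4\lambda/m^2}\big)} .
$$

Now fix $\epsilon$ again. Since $m+\lambda G_0=1/G_0$, both $X=G$ and $X=G_0$ satisfy

$$
|X|\le\frac1r\le\frac2D,\qquad
|m+\lambda G_0+\lambda X|\ge r-\frac{|\ell|^2}{r}\ge\frac D2
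\qquad\text{on }P.
\tag{7}
$$

### One recursion for coefficients and remainders

Suppose a holomorphic function $f$ on $P$ is paired with a formal series $\sum_jf_j\epsilon^j$ whose coefficients are holomorphic on $P$. No asymptotic relation between them is assumed. Sums, products and $\partial_m$ act on the function and the series simultaneously. Define

$$
f^{[q]}=\epsilon^{-q}\Big(f-\sum_{j<q}f_j\epsilon^j\Big),\qquad
|f|_q=\max\big(|f_q|,\,|f^{[q]}|\big).
$$

In a product $f\tilde f$, expand $f$ to order $q$. In the term containing $f_j$, expand $\tilde f$ to order $q-j$. This gives

$$
(f\tilde f)^{[q]}=f^{[q]}\tilde f+\sum_{j<q}f_j\,\tilde f^{[q-j]},
\qquad\text{hence}\qquad
|f\tilde f|_q\le\sum_{j=0}^q|f|_j\,|\tilde f|_{q-j}.
\tag{8}
$$

Pair $G$ with the formal solution $\sum_qG_q\epsilon^q$ of (5) that starts with $G_0$. For $q\ge1$, the first equation below defines $G_q$. The second follows by taking the $q$-th remainder of (5) and using (8):

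$$
\begin{aligned}
(m+\lambda G_0+\lambda G_0)\,G_q&=\lambda\Big(2G_{q-1}'-\sum_{j=1}^{q-1}G_jG_{q-j}\Big),\\
(m+\lambda G_0+\lambda G)\,G^{[q]}&=\lambda\Big(2\big(G^{[q-1]}\big)'-\sum_{j=1}^{q-1}G_jG^{[q-j]}\Big).
\end{aligned}
\tag{9}
$$

So each remainder is obtained from the earlier ones by a division, and (7) controls the divisor:

$$
\frac D2\,|G|_q\le|\lambda|\Big(2|G'|_{q-1}+\sum_{j=1}^{q-1}|G|_j\,|G|_{q-j}\Big).
\tag{10}
$$

We will also use the inequality

$$
\sum_{j=1}^{q-1}j!\,(q-j)!\le q!,
\tag{11}
$$

which holds because each term is at most $(q-1)!$.

**Lemma 2.** *If $D(m)\ge\Delta/2$, then $|G|_q\le8\Delta^{-1}L^q\,q!$ for all $q\ge0$.*

*Proof.* Let $\delta=\Delta/4$ and $B=12|\lambda|/\delta^2=96|g|/\Delta^2$, so that $L=(1+B)^2$. Put

$$
d(m)=\frac{D(m)-\delta}{\delta},\qquad n_q=\frac\delta2\,\sup_{d>0}\;d^{\,q}\,|G|_q .
$$

By (7), $n_0\le1$.

Let $q\ge1$, and take a point $m$ with $d=d(m)>0$. On the circle of radius $\delta d/(q+1)$ about $m$, the function $d(\cdot)$ is at least $dq/(q+1)$. Cauchy's estimate gives

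$$
d^{\,q}\,|G'|_{q-1}\le\frac{2}{\delta^2}\,(q+1)\Big(1+\frac1q\Big)^{q-1}n_{q-1}\le\frac{6q}{\delta^2}\,n_{q-1}.
$$

Multiplying (10) by $d^{\,q}$ and using $D>\delta$, we obtain

$$
n_q\le B\Big(q\,n_{q-1}+\sum_{j=1}^{q-1}n_jn_{q-j}\Big).
$$

We claim that $n_q\le BL^{q-1}q!$ for $q\ge1$. The case $q=1$ is immediate. For $q\ge2$, induction and (11) give

$$
n_q\le B\,(B+B^2)\,L^{q-2}q!\le BL^{q-1}q! .
$$

Hence $n_q\le L^qq!$ for all $q\ge0$. Since $d\ge1$ when $D\ge\Delta/2$, the lemma follows. ∎

## 5. Higher cumulants and Borel summability

### The bound (2)

For $b>0$ let

$$
\|f\|_b=\sup_{q\ge0}\ \sup_{D(m)\ge b}\frac{|f|_q}{L^q\,q!}.
$$

Then, for $\eta>0$,

$$
\|f\tilde f\|_b\le3\|f\|_b\|\tilde f\|_b,\qquad
\|f'\|_{b+\eta}\le\eta^{-1}\|f\|_b,\qquad
\big\|(1+2k\epsilon)^{-1}\big\|_b\le e^{2k}.
\tag{12}
$$

The first inequality follows from (8) and (11), and the second is Cauchy's estimate. In the third, $(1+2k\epsilon)^{-1}$ is paired with its geometric series. Its $q$-th coefficient is $(-2k)^q$ and its $q$-th remainder is $(-2k)^q/(1+2k\epsilon)$. Both have modulus at most $(2k)^q\le e^{2k}q!$, because $\operatorname{Re}\epsilon>0$.

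Pair each $K_k$ with the formal series generated by (6) from that of $K_1=G$. Put $b_k=(1-2^{-k})\Delta$. By Lemma 2, (6) and (12), induction on $k$ gives

$$
\|K_k\|_{b_k}\le C_k\Delta^{-k},
$$

where

$$
C_1=8,\qquad C_{k+1}=3e^{2k}\Big(2^{k+2}C_k+6k\sum_{j=0}^{k-1}\binom{k-1}{j}C_{j+1}C_{k-j}\Big).
$$

Since $D(m_*)=\Delta>b_k$ and $|m_*|=1$, equation (3) yields (2) with coefficients $m_*^k(K_k)_j(m_*)$.

### The coefficients depend only on $g$

Say that a function has *weight* $p$ if it has the form $m^{-p}\kappa(2\lambda/m^2)$, where $\kappa$ is holomorphic on $\mathbb C\setminus(-\infty,-\frac12]$ and independent of $\lambda$. Weights add under multiplication, and $\partial_m$ raises the weight by one.

The constant $\lambda$ has weight $-2$. Both $G_0$ and $(m+2\lambda G_0)^{-1}=m^{-1}(1+4\lambda/m^2)^{-1/2}$ have weight $1$. By (9), every $G_q$ has weight $1$. By (6), every $(K_k)_j$ has weight $k$. As $2\lambda/m_*^2=g$, we get $m_*^k(K_k)_j(m_*)=\kappa_{k,j}(g)$, with $\kappa_{k,j}$ independent of $\psi$. **This proves (b).**

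### Borel summability

We use the following standard criterion.

**Nevanlinna–Sokal theorem [12].** *Let $f$ be holomorphic on the disc $\operatorname{Re}(1/\epsilon)>1/\rho$. Suppose that $|f(\epsilon)-\sum_{j<q}f_j\epsilon^j|\le CL^qq!\,|\epsilon|^q$ there, for all $q$. Then $\mathcal B(s)=\sum_jf_js^j/j!$ converges for $|s|<1/L$ and continues holomorphically to $\operatorname{dist}(s,\mathbb R_+)<1/L$. On the disc,*

$$
f(\epsilon)=\frac1\epsilon\int_0^\infty e^{-s/\epsilon}\,\mathcal B(s)\,ds,
$$

*and the integral converges absolutely.*

If $|\varphi|<\pi$, then $\psi=0$ is admissible for every $\epsilon$ with $\operatorname{Re}\epsilon>0$. It gives $\Delta=\cos(\varphi/2)>0$, whatever the value of $|g|$. By (a) and (b), the criterion applies for every $\rho$. The constants are uniform for bounded $|g|$ and $|\varphi|\le\varphi_0<\pi$. **This proves (c) and completes the proof of the theorem.** ∎

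## 6. Two consequences

Neither of the following is used above. They cover the remaining assertions made alongside the main theorems in [1].

### The free energy

Let $F=\epsilon\log Z(g,\epsilon;0)$, with the branch that tends to $0$ as $g\to0$ radially. This is well defined on $\mathfrak D$, because $\Delta$ does not decrease as $|g|$ decreases, and $Z(g,\epsilon;0)\to1$.

From $g\partial_g\log R=\frac12(R-1)$ we get $g\partial_gF=\frac14(\mathfrak K^2-1)$. By (3) and (5),

$$
\partial_gF=\tfrac18m_*^2\,\big(2\epsilon G'-G^2\big)(m_*).
$$

The formal coefficients of the right side have weight $0$, so they are holomorphic functions of $g$. For $q\ge1$, Lemma 2 and (12) bound its $q$-th remainder by $28\Delta^{-2}L^qq!$.

Integrating radially from $0$ to $g$ shows that $F$ is holomorphic on $\mathfrak D$. It also shows that $F$ satisfies (2) for $q\ge1$, with $28|g|\Delta^{-2}$ in place of $C_k\Delta^{-k}$. On a bounded disc in $\epsilon$, the case $q=1$ also bounds $F$ itself. So (c) holds for $F$ as well.

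### Convergence of the loop vertex series

Put $V(x)=(\log R+2tR)/(2\epsilon)$, with $R=m_*/(m_*-ix)$, and let $Z_z(t)=\int e^{zV}d\mu_h$. This function is entire in $(z,t)$, and $Z_1=Z$.

We have $Z_z(0)=m_*^{za}u_{za}(m_*)$. By Lemma 1 with $za$ in place of $a$, this is nonzero on the disc $|z|<\gamma^2/(2|g|)$. On $\mathfrak C_0$ the radius of this disc exceeds $1$. The Taylor series of

$$
z\longmapsto\epsilon\,\partial_t^k\log Z_z(t)\big|_{t=0}
$$

therefore converges absolutely at $z=1$, with sum $\mathfrak K^{2k}$.

This Taylor series is the loop vertex series of [1], with $z$ counting the vertices. To match the notation, recall that the forest formula [3] writes the coefficient of $z^n$ in $\log Z_z$ as the finite sum

$$
\frac{h^{n-1}}{n!}\sum_T\int_{[0,1]^{E(T)}}dw\int d\mu_{hW^T(w)}(x)\prod_{i=1}^nV^{(d_i)}(x_i).
$$

Here $T$ runs over trees on $\{1,\dots,n\}$ with degrees $d_i$. The matrix $W^T(w)$ has unit diagonal, and its $(i,j)$ entry is the minimum of $w$ along the path from $i$ to $j$. The identity holds for $h>0$, and for $\operatorname{Re}h>0$ by analytic continuation. Insert

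$$
V^{(d)}=\frac{(i/m_*)^d}{2\epsilon}\Big((d-1)!\,R^d+2t\,d!\,R^{d+1}\Big)\quad(d\ge1),\qquad h\,(i/m_*)^2=-g\epsilon,
$$

and apply $\epsilon\,\partial_t^k$ at $t=0$. The result is the $n$-th term of the series in [1]. That series therefore converges to $\mathfrak K^{2k}$ on $\mathfrak C_0$.
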